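\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\diam}{diam}
\newcommand{\AN}{\asdim_{AN}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Assouad--Nagata dimension of trees of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a length space $X$ be glued from subspaces along a tree. Suppose that the
vertex spaces have Assouad--Nagata dimension at most $n$, and that the edge
spaces are doubling and have Assouad--Nagata dimension at most $e$, all with
uniform constants. We prove that $X$ has Assouad--Nagata dimension at most
$\max\{n,e+71\}$. No curvature, convexity or acylindricity assumption is made.
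It follows that finiteness of the asymptotic Assouad--Nagata dimension is
preserved by amalgamated products and HNN-extensions over undistorted virtually
nilpotent subgroups. For such an amalgam, with $h(E)$ the Hirsch length of $E$,
$$\AN(A*_EB)\le\max\{\AN A,\ \AN B,\ h(E)+71\}.$$
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

The asymptotic Assouad--Nagata dimension is the version of Gromov's asymptotic
dimension in which the sets used at a scale $r$ must have diameter $O(r)$. The
linear bound has strong consequences. It yields Lipschitz extension
theorems~\cite{LS}, bounds the dimension of asymptotic cones~\cite{DH}, and
forces Hilbert space compression one~\cite{Gal}. It is also much harder to
preserve when spaces are glued together.

Bell and Dranishnikov~\cite{BD} proved that the fundamental group of a finite
graph of groups has finite asymptotic dimension if its vertex groups do.
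Dranishnikov~\cite{Dra} later obtained the inequality
$$\asdim(A*_EB)\le\max\{\asdim A,\ \asdim B,\ \asdim E+1\}.$$
At the scale $r$ these arguments handle a number of successive layers of vertex
spaces that grows with $r$, and they give no linear bound. Brodskiy and
Higes~\cite{BH} raised the problem of how the asymptotic Assouad--Nagata
dimension behaves under free products, amalgamated products and HNN-extensions.
They solved it for free products by means of a theorem on tree-graded spaces,
in which pieces meet in single points. Smirnov~\cite{Smi} also pointed out the
lack of a linear version of the Bell--Dranishnikov theorem, and he treated
$3$-dimensional graph manifolds. Hume~\cite{Hum} treated relatively hyperbolic
groups. The closest results for general metric spaces are due to Liu~\cite{Liu}
and Distel~\cite{Dis}, who built on~\cite{BBE}. They concern weighted graphs
glued in a tree-like way along sets of bounded cardinality.

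In this paper the gluing sets may be infinite and unbounded. We only ask that
they be doubling. This answers the finiteness part of the problem of Brodskiy
and Higes for all splittings over undistorted virtually nilpotent subgroups,
with arbitrary vertex groups. It gives the exact dimension when some vertex
group has large enough dimension.

\subsection{Dimension}

Subsets of a metric space $X$ always carry the restricted metric. Balls are
closed, and $N_R(Y)=\{x\in X: d(x,Y)\le R\}$. An \emph{$s$-chain} is a finite
sequence of points in which consecutive points are at distance at most $s$. If
a set $\Omega$ is colored, its \emph{$s$-components} are the classes of points
that can be joined by monochromatic $s$-chains in $\Omega$.

\begin{Def}
We write $\dim(\Omega;s,M)\le n$ if $\Omega$ has a coloring with $n+1$ colors
whose $s$-components have diameter at most $M$. For $n=-1$ this means that
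$\Omega$ is empty.
\end{Def}

Following~\cite{BH}, we call $s$ the \emph{scale} and $M$ the
\emph{magnitude}. The property survives if we shrink $\Omega$ or $s$, or
enlarge $M$ or $n$.

\begin{Def}
A space $X$ has \emph{asymptotic Assouad--Nagata dimension} at most $n$,
written $\AN X\le n$, if there are constants $C$ and $r_0\ge0$ such that
$\dim(X;s,Cs)\le n$ for all $s>r_0$. If one can take $r_0=0$, then $X$ has
\emph{Assouad--Nagata dimension} at most $n$.
\end{Def}

\subsection{Trees of spaces}

We use only the separation property of a tree of spaces, so we take it as the
definition.

\begin{Def}\label{def tree}
Let $T$ be a simplicial tree, not necessarily locally finite. A length space
$X$ is a \emph{tree of spaces} over $T$ if it is covered by \emph{vertex
spaces} $Y_v$, indexed by the vertices of $T$, and each edge $\eps=\{u,v\}$ is
assigned a nonempty \emph{edge space} $A_\eps\subset Y_u\cap Y_v$, so that:
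\begin{itemize}
\item[$(S)$] for all vertices $u,w$, every path in $X$ from $Y_u$ to $Y_w$
meets $A_\eps$ for every edge $\eps$ of the segment $[u,w]$.
\end{itemize}
\end{Def}

Different edge spaces may overlap, and a short path may cross arbitrarily many
of them. Here is our main theorem.

\begin{Thm}\label{main}
Let $X$ be a tree of spaces. Let $n,e\ge0$ be integers, and let $C,p\ge1$ and
$r_0\ge0$. Suppose that the following hold for every $s>r_0$.
\begin{itemize}
\item[(i)] $\dim(Y_v;s,Cs)\le n$ for every vertex $v$.
\item[(ii)] $\dim(A_\eps;s,Cs)\le e$ for every edge $\eps$.
\item[(iii)] For $K\ge1$, a subset of an edge space that has diameter at most
$Ks$, and whose points are pairwise at least $s$ apart, has at most $CK^p$
points.
\end{itemize}
Then there is a constant $C'=C'(n,e,C,p)$ such that
$$\dim(X;s,C's)\le\max\{n,e+71\}\qquad\text{for every }s>r_0.$$
\end{Thm}

Condition (iii) says that the edge spaces are uniformly doubling above the scale
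$r_0$. Condition (ii) follows from (i) if we take $e=n$. So gluing along
doubling subsets never raises the dimension by more than an absolute constant.

\begin{Cor}\label{groups}
Let $G$ be the fundamental group of a finite graph of finitely generated groups,
with vertex groups $G_v$. Suppose that the edge groups are virtually nilpotent,
of Hirsch length at most $h$, and undistorted in $G$. Then
$$\max_v\AN G_v\ \le\ \AN G\ \le\ \max\Bigl\{\max_v\AN G_v,\ h+71\Bigr\}.$$
In particular, $\AN G$ is finite if and only if $\AN G_v$ is finite for
every~$v$.
\end{Cor}

For example, let $E$ be an undistorted virtually nilpotent subgroup of a finitely
generated group $A$. The double $A*_EA$ and the HNN-extension
$\langle A,t\mid [t,E]=1\rangle$ retract onto $A$. Hence $E$ is undistorted in
both, and the corollary applies with no further condition on $A$ or $E$.

The splitting of $\ZZ^{e+1}$ as an HNN-extension of $\ZZ^e$ shows that $71$
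cannot be replaced by $0$. We have not tried to optimize this number, and we do
not know whether it can be replaced by $1$, as in Dranishnikov's inequality. So
in low dimensions Theorem~\ref{main} does not recover the sharp values found
in~\cite{BH,Liu,Dis}. We make no claim about edge spaces that are not doubling.

\subsection{Idea of the proof of the main theorem}

We would like to assign to each point $x$ a vertex $\sigma(x)$ such that $x$ is
close to $Y_{\sigma(x)}$, and such that $\sigma$ takes few values on each small
ball. The colorings of the vertex spaces could then be combined.

Choose a root of $T$. A point $x$ is separated from the root by a sequence of
edge spaces, and its distances to them form a monotone sequence. If this
sequence has a large gap near $x$, then the vertex at the gap is a good choice,
because points near $x$ see the same gap. But there may be no large gap. So we
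thin out the tree: we mark a vertex each time some point has advanced a definite
distance by small steps since the previous mark. This creates gaps for the
points that advance fastest. Slower points may still see no gap among the marked
vertices, so we thin out again, and so on.

The main observation is that a vertex which survives $J$ rounds has $J$ well
separated points in its edge space, one for each speed. If we work in a set of
diameter $Kr$, the doubling condition therefore stops the process after $O(K^p)$
rounds. Each point must now choose a round. A dyadic rule makes this choice
stable and costs a factor equal to the logarithm of the number of rounds. As a
result, sets of diameter $Kr$ have colorings at the scale $r$ of magnitude
$O(r\log K)$, with a number of colors that does not depend on $K$.

Finally we remove the restriction on the diameter. Since $\log K$ is smaller
than any power of $K$, a coloring at the scale $Kr$ can be refined to a coloring
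at the scale $r$ with the same number of colors and the same ratio of magnitude
to scale. We then descend from very large scales. This last step
(Proposition~\ref{improve}) holds in every metric space.

\section{Trees of spaces}\label{section trees}

In this section we construct the map $\sigma$. Throughout, $X$ is a tree of
spaces that satisfies condition (iii) of Theorem~\ref{main}.

Fix a root $o$ of $T$, and write $u\le v$ if $u\in[o,v]$. For $v\ne o$, let
$A_v$ be the edge space of the last edge of $[o,v]$, and put
$$D_v(x)=\begin{cases} d(x,A_v)&\text{if $x\in Y_w$ for some $w\ge v$,}\\
0&\text{otherwise.}\end{cases}$$
We also put $D_o=\infty$.

\begin{Lem}\label{depth}
The functions $D_v$ have the following properties.
\begin{itemize}
\item[(a)] $D_v$ is $1$-Lipschitz for $v\ne o$.
\item[(b)] If $x\in Y_w$ and $D_v(x)>0$, then $v\le w$.
\item[(c)] If $u\le v$, then $D_u\ge D_v$. If moreover $u\ne o$ and $D_v(x)>0$,
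then every path from $x$ to $A_u$ meets $A_v$.
\item[(d)] If $H\ge0$, $D_u(x)>0$ and $D_w(x)\le H$ for all $w>u$, then
$d(x,Y_u)\le H$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) If $x$ lies in $\bigcup_{w\ge v}Y_w$ and $y$ does not, then every path from
$x$ to $y$ meets $A_v$, so $d(x,A_v)\le d(x,y)$. The other cases are clear.

(b) Otherwise $(S)$, applied to the constant path, gives $x\in A_v$.

(c) We may assume that $u\ne o$ and $D_v(x)>0$. The set $A_u$ lies in the vertex
space of the parent of $u$. So the statement about paths follows from $(S)$, and
it implies the inequality.

(d) Let $x\in Y_z$. By (b), $z\ge u$. If $z\ne u$, let $w$ be the vertex after
$u$ on $[u,z]$. Then $A_w\subset Y_u$ and $d(x,A_w)=D_w(x)\le H$.
\end{proof}

Now fix a set $\Omega\subset X$ and a number $\theta>0$, and put $H=6\theta$. The
next definition is the thinning process described in the introduction. It is
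similar in spirit to the factorization forests of Simon~\cite{Sim}.

\begin{Def}\label{marks}
Let $V_0$ be the set of all vertices of $T$. Given $V_{j-1}$, we define
$V_j\subset V_{j-1}$ by induction on the distance from the root. The root
belongs to $V_j$. Another vertex $v\in V_{j-1}$ belongs to $V_j$ if and only if
there are a point $x\in\Omega$ and consecutive elements $w_0<w_1<\dots<w_k=v$ of
$V_{j-1}\cap[o,v]$ such that
\begin{itemize}
\item[(1)] none of $w_1,\dots,w_{k-1}$ belongs to $V_j$;
\item[(2)] $D_{w_0}(x)\le H$ and $D_v(x)>0$;
\item[(3)] $D_{w_{i-1}}(x)-D_{w_i}(x)\le\theta$ for $1\le i\le k$;
\item[(4)] $D_{w_0}(x)-D_v(x)\ge3\theta$.
\end{itemize}
\end{Def}

\begin{Lem}\label{packing}
If $v\in V_J$ and $v\ne o$, then $A_v\cap N_{7\theta}(\Omega)$ contains $J$
points that are pairwise at least $\theta/2$ apart.
\end{Lem}

\begin{proof}
For $1\le j\le J$, take a point $x_j$ and a sequence $w_0<\dots<w_k=v$ which
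show that $v\in V_j$. Put $a_j=w_0$ and $b_j=w_{k-1}$, so that
$o\ne a_j\le b_j$. The vertex $b_{j+1}$ is the last element of $V_j$ before $v$.
By (1), no element of $V_j$ lies strictly between $a_j$ and $v$. Hence
$b_{j+1}\le a_j$, and therefore $b_l\le a_j$ whenever $l>j$.

Choose a path from $x_j$ to $A_{b_j}$ of length at most
$D_{b_j}(x_j)+\theta/4$. By (2) this length is at most $7\theta$, and by (3) it
is at most $D_v(x_j)+5\theta/4$. By Lemma~\ref{depth}(c) the path meets $A_v$ at
some point $p_j$. The part of the path before $p_j$ has length at least
$D_v(x_j)$, so
$$D_{b_j}(p_j)\le 5\theta/4.$$
On the other hand, (4) gives
$$D_{a_j}(p_j)\ge D_{a_j}(x_j)-D_v(x_j)-5\theta/4\ge 7\theta/4.$$
For $l>j$ we have $D_{a_j}(p_l)\le D_{b_l}(p_l)\le5\theta/4$. Since $D_{a_j}$ is
$1$-Lipschitz, $d(p_j,p_l)\ge\theta/2$.
\end{proof}

For $u\in V_j$ and $x\in X$, define the \emph{gap}
$$\gamma_j(u,x)=\min\{D_u(x),H\}-\sup_{w\in V_j,\ w>u}\min\{D_w(x),H\},$$
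where the empty supremum is $0$. Put $g_j(x)=\max_{u\in V_j}\gamma_j(u,x)$. The
functions $\gamma_j(u,\cdot)$ and $g_j$ are $2$-Lipschitz.

By Lemma~\ref{depth}(b), the vertices $w\in V_j$ with $D_w(x)>0$ form a finite
sequence $o=w_0<\dots<w_k$. We call it the \emph{$j$-sequence} of $x$. The
numbers $\min\{D_{w_i}(x),H\}$ divide $[0,H]$ into intervals of lengths
$\gamma_j(w_i,x)$, and all other gaps vanish. It follows that
\begin{equation}\label{sum}
\sum_{u\in V_j}\gamma_j(u,x)=H\qquad\text{and}\qquad g_0\le g_1\le g_2\le\cdots.
\end{equation}

\begin{Lem}\label{window}
Let $x\in\Omega$ and $j\ge1$. If $g_{j-1}(x)\le\theta$, then there is
$w\in V_j$ with $\theta\le D_w(x)<H$.
\end{Lem}

\begin{proof}
Let $w_0<\dots<w_k$ be the $(j-1)$-sequence of $x$. Put
$h_i=\min\{D_{w_i}(x),H\}$ and $h_{k+1}=0$. These numbers descend from $6\theta$
to $0$ in steps of size at most $\theta$. Let $a$ be the first index with
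$h_a<H$, and let $b$ be the last index with $h_b\ge\theta$. Then
$h_a\ge5\theta$ and $h_b<2\theta$. So $x$ and $w_a<\dots<w_b$ satisfy conditions
(2)--(4) of Definition~\ref{marks}. If none of $w_{a+1},\dots,w_{b-1}$ belongs
to $V_j$, then $w_b$ does. In either case we have the required vertex.
\end{proof}

The next lemma lets each point choose an index $j$ in a stable way. It is a
statement about arbitrary monotone families of functions.

\begin{Lem}\label{dyadic}
Let $L\ge1$ be an integer, let $\delta>0$, and let $f_0\le f_1\le\dots\le f_{2^L}$
be real functions on a set $\Omega$ with $f_{2^L}\ge t$. Put $f_{-1}=-\infty$.
There is a map $j\colon\Omega\to\{0,\dots,2^L\}$ such that
$$f_{j(x)}(x)\ge t-L\delta\quad\text{and}\quad f_{j(x)-1}(x)\le t+L\delta$$
for all $x$, and such that $j$ takes at most $6$ values on any set $B$ on which
every $f_i$ has oscillation at most $\delta$.
\end{Lem}

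\begin{proof}
For $k\ge0$ let
$$I_k(x)=\{i\in\{0,\dots,2^L\}: f_i(x)\ge t-k\delta,\ f_{i-1}(x)\le t+k\delta\}.$$
These sets are intervals of integers, and they increase with $k$. They are
nonempty, since they contain the least $i$ with $f_i(x)\ge t$. Let $k=k(x)\le L$
be the least number such that $I_k(x)$ contains a multiple of $2^{L-k}$.

If $k\le1$, let $j(x)$ be such a multiple. It is one of $0$, $2^{L-1}$, $2^L$.
If $k\ge2$, then $I_{k-1}(x)$ lies strictly between two consecutive multiples
$a<b$ of $2^{L-k+1}$. The interval $I_k(x)$ contains $I_{k-1}(x)$ and a multiple
of $2^{L-k}$, so it contains one of $a$, $(a+b)/2$, $b$. Let $j(x)$ be one of
these three numbers that lies in $I_k(x)$. In both cases $j(x)\in I_L(x)$, which
gives the two inequalities.

For $x,y\in B$ we have $I_k(y)\subset I_{k+1}(x)$, and so $|k(x)-k(y)|\le1$.
Thus $k(x)$ takes at most two values on $B$. Fix $y\in B$. For all $x\in B$ with
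a given value $k(x)=k\ge2$, the interval $I_{k-1}(x)$ contains $I_0(y)$. So
these points share the same $a$ and $b$. Hence each value of $k$ contributes at
most three values of $j$.
\end{proof}

\begin{Prop}\label{selection}
Let $\rho>r_0$ and $K\ge1$, and let $\Omega\subset X$ have diameter at most
$K\rho$. Let $L$ be the least integer with $2^L>C(K+28)^p$. Then there is a map
$\sigma$ from $\Omega$ to the vertices of $T$ such that
\begin{itemize}
\item[(a)] $d(x,Y_{\sigma(x)})\le600L\rho$ for every $x\in\Omega$;
\item[(b)] $\sigma$ takes at most $72$ values on every ball of radius $\rho$ in
$\Omega$.
\end{itemize}
\end{Prop}

\begin{proof}
We use the constructions above with $\theta=100L\rho$, so that $H=600L\rho$. The
set $N_{7\theta}(\Omega)$ has diameter at most
$K\rho+14\theta\le(K+28)\theta/2$. By Lemma~\ref{packing} and condition (iii)
with $s=\theta/2$, we have $V_{2^L}=\{o\}$. Hence $g_{2^L}=H$.

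Apply Lemma~\ref{dyadic} to $g_0,\dots,g_{2^L}$ with $\delta=4\rho$ and
$t=96L\rho$. We get a map $j$ that takes at most $6$ values on each ball of
radius $\rho$ in $\Omega$. It satisfies
$$g_{j(x)}(x)\ge92L\rho,\qquad\text{and}\qquad
g_{j(x)-1}(x)\le\theta\ \text{ if }j(x)\ge1.$$
Given $x\in\Omega$, write $j=j(x)$ and choose $u=u(x)\in V_j$ with
$\gamma_j(u,x)\ge92L\rho$. In particular $D_u(x)>0$. There are three cases.

\emph{Case 1: $j=0$.} Put $\sigma(x)=u$. Since the gap is positive, $D_w(x)<H$
for all $w>u$. So (a) follows from Lemma~\ref{depth}(d).

\emph{Case 2: $j\ge1$ and $D_u(x)\le H$.} Put $\sigma(x)=u$. Then (a) holds
because $A_u\subset Y_u$.

\emph{Case 3: $j\ge1$ and $D_u(x)>H$.} The vertex given by Lemma~\ref{window}
comes after $u$ in the $j$-sequence of $x$. So $u$ has a successor $w$ in this
sequence, and $D_w(x)\ge\theta$. Since the gap is positive, $D_w(x)<H$. Put
$\sigma(x)=w$. Then (a) holds because $A_w\subset Y_w$.

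To prove (b), fix $x_0\in\Omega$ and an index $j$. Consider the points
$x\in\Omega$ with $d(x,x_0)\le\rho$ and $j(x)=j$. For each of them,
$$\gamma_j(u(x),x_0)\ge92L\rho-2\rho\ge90L\rho>H/7.$$
By~\eqref{sum} there are at most $6$ possible values of $u(x)$. In Case~3 we
have $D_w(x_0)\ge\theta-\rho>0$, and no element of $V_j$ lies strictly between
$u$ and $w$. So $w$ is the successor of $u$ in the $j$-sequence of $x_0$, and it
is determined by $u$. Thus each value of $j$ contributes at most $12$ values of
$\sigma$, and there are at most $6\cdot12=72$ in all.
\end{proof}

\section{Proof of the main theorem}\label{section proof}

We first recall how a bound on multiplicity produces a coloring. The argument is
standard; compare~\cite{LS}.

\begin{Lem}\label{colors}
Let $\sigma$ be a map on a metric space $\Omega$ that takes at most $m$ values on
each ball of radius $ms$. Then one can assign to each $x\in\Omega$ a nonempty
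set $S(x)\subset\sigma(B(x,ms))$ so that $S(x)=S(y)$ whenever $d(x,y)\le s$ and
$|S(x)|=|S(y)|$. If the fibers of $\sigma$ have diameter at most $M$, then
$\dim(\Omega;s,M+2ms)\le m-1$.
\end{Lem}

\begin{proof}
Put $S_k(x)=\sigma(B(x,ks))$, and take the least $k\ge1$ with $|S_k(x)|\le k$.
Then $k\le m$ and $|S_{k-1}(x)|\ge k$. So $S_{k-1}(x)=S_k(x)$, and this set has
exactly $k$ elements. Call it $S(x)$. If $d(x,y)\le s$ and $|S(x)|=|S(y)|=k$,
then $S(y)=S_{k-1}(y)\subset S_k(x)=S(x)$, so the two sets are equal.

For the last statement, color $x$ by $|S(x)|$. The set $S(x)$ is constant on each
$s$-component, so each $s$-component lies within distance $ms$ of a single fiber.
\end{proof}

The next lemma attaches many pieces to a colored set at once. Its point is that
the pieces need only be $s$ apart, although the magnitude $M$ may be much larger
than $s$. The price is one extra color. It is a combinatorial form of the mapping
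cylinder arguments used for asymptotic dimension, as in~\cite{Dra}. For
$P\subset\Omega\subset X$ we write $P^s=N_s(P)\cap\Omega$.

\begin{Lem}\label{glue}
Let $P,Q\subset\Omega$ and $0<s\le M\le M'$, and let $a\ge-1$ and $b\ge0$.
Suppose that $\dim(P^s;s,M)\le a$. Suppose that $Q$ is a union of sets $Q_l$ at
mutual distances at least $s$, and that $\dim(N_{2M}(Q_l);4M,M')\le b$ for
every~$l$. Put $q=\max\{a+1,b\}$ and $s'=s/(10(q+1)^2)$. Then
$$\dim\bigl((P\cup Q)^{s'};s',5M'\bigr)\le q.$$
\end{Lem}

\begin{proof}
Put $t=(q+1)s'$ and $W=(P\cup Q)^t$. Fix the given colorings, and let
$c(x)\in\{1,\dots,a+1\}$ be the color of $x\in P^s$. Choose a point in each
$s$-component of $P^s$. For $x\in P^s$ let $\bar x$ be the point chosen in the
component of $x$, and for other $x$ let $\bar x=x$. Thus $d(x,\bar x)\le M$.

Call a point $x\in W$ \emph{old} if $x\in P^s$ and $d(x,P)\le3c(x)t$, and
\emph{new} otherwise. A new point has $d(x,P)>t$, so it lies within distance $t$
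of some $Q_l$. Since $4t<s$, the index $l$ is unique, and it is the same for two
new points at distance at most $2t$. Note that $\bar x\in N_{2M}(Q_l)$.

Label an old point by its $s$-component in $P^s$. Label a new point $x$ by the
index $l$ together with the $4M$-component of $\bar x$ in $N_{2M}(Q_l)$. Points
with the same label are at distance at most $M'+2M\le3M'$. We claim that a ball
$B$ of radius $t$ in $W$ carries at most $q+1$ labels.

Suppose first that all points of $B$ are new. They have the same index $l$, and
the points $\bar x$ with $x\in B$ are pairwise at most $2M+2t\le4M$ apart. So $B$
carries at most $b+1$ labels.

Suppose now that $B$ contains an old point. Then $B\subset P^s$, because
$3(a+1)t+2t\le s$. The ball meets at most one $s$-component of each color. Such
a component contributes one label, or two if it has both old and new points in
$B$. The latter cannot happen for two colors $c<c'$. Indeed, an old point $y$ of
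color $c$ and a new point $y'$ of color $c'$ satisfy $d(y',P)-d(y,P)>3t$. So $B$
carries at most $a+2$ labels.

This proves the claim. By Lemma~\ref{colors},
$\dim(W;s',3M'+2t)\le q$, and the lemma follows.
\end{proof}

We can now color bounded sets, with a logarithmic loss in the magnitude.

\begin{Prop}\label{local}
Under the hypotheses of Theorem~\ref{main}, put $q=\max\{n,e+71\}$. There is
$\Lambda=\Lambda(n,e,C,p)\ge1$ such that
$$\dim(\Omega;r,\Lambda r\log_2K)\le q$$
for all $r>r_0$, all $K\ge2$, and all $\Omega\subset X$ of diameter at most $Kr$.
\end{Prop}

\begin{proof}
We begin with a remark on neighborhoods. Let $R>r_0$. Send each point of
$N_R(Y_v)$ to a point of $Y_v$ at distance at most $2R$, and pull back a coloring
of $Y_v$ at the scale $5R$. Do the same for $A_\eps$. This gives
\begin{equation}\label{nbhd}
\dim(N_R(Y_v);R,9CR)\le n,\qquad\dim(N_R(A_\eps);R,9CR)\le e.
\end{equation}

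Put $\kappa=10(q+1)^2$, $s=\kappa^{72}r$ and $\rho=72s$. Take $L$ and $\sigma$
from Proposition~\ref{selection}, and put $H=600L\rho$. Take the sets $S(x)$ from
Lemma~\ref{colors} with $m=72$. For $1\le k\le72$ let
$Z_k=\{x\in\Omega:|S(x)|=k\}$. The subsets of $Z_k$ on which $S(x)$ has a given
value will be called its \emph{pieces}. Distinct pieces of $Z_k$ are at distance
at least $s$.

If $u\in S(x)$, then $d(x,Y_u)\le H+\rho<2H$. So each piece of $Z_1$ lies in the
$2H$-neighborhood of a vertex space. If $S(x)$ contains two vertices $u\ne w$,
then there is a path from $Y_u$ to $Y_w$ that stays within distance $2H$ of $x$.
By $(S)$ it meets $A_\eps$ for every edge $\eps$ of $[u,w]$. So for $k\ge2$ each
piece of $Z_k$ lies in the $2H$-neighborhood of an edge space.

Put $P_0=\emptyset$, $P_i=Z_2\cup\dots\cup Z_{i+1}$ for $1\le i\le71$, and
$P_{72}=P_{71}\cup Z_1=\Omega$. Put $s_i=s/\kappa^i$ and $M_i=(180C)^iH$. We show
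by induction that
$$\dim(P_i^{s_i};s_i,M_i)\le a_i,$$
where $a_0=-1$, $a_i=e+i-1$ for $1\le i\le71$, and $a_{72}=q$. The case $i=0$ is
trivial. Let $Q_l$ be the pieces of $P_{i+1}\setminus P_i$. Each $N_{2M_i}(Q_l)$
lies in the $4M_i$-neighborhood of an edge space if $i<71$, and of a vertex space
if $i=71$. By~\eqref{nbhd}, Lemma~\ref{glue} applies with $M=M_i$ and
$M'=36CM_i$, and with $b=e$ or $b=n$ respectively. In each case
$\max\{a_i+1,b\}=a_{i+1}\le q$. So the new scale is at least $s_{i+1}$, and the
new magnitude is $M_{i+1}$.

For $i=72$ we obtain $\dim(\Omega;r,(180C)^{72}H)\le q$. Finally,
$H=43200\,\kappa^{72}Lr$, and $L$ is at most $\log_2K$ times a constant that
depends only on $C$ and $p$.
\end{proof}

It remains to pass from bounded sets to the whole space. We need the usual
finite union lemma in a quantitative form.

\begin{Lem}\label{union}
Let $r\le M$. If $\dim(P;r,M)\le q$ and $\dim(Q;3M,M')\le q$, then
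$\dim(P\cup Q;r,M'+4M)\le q$.
\end{Lem}

\begin{proof}
Use the coloring of $Q$ on $Q$, and the coloring of $P$ on $P\setminus Q$.
Consider a monochromatic $r$-chain. Each run of consecutive points in
$P\setminus Q$ has diameter at most $M$. We are done if the chain misses $Q$.
Otherwise its points in $Q$ form a $3M$-chain, and every other point of the chain
is within $2M$ of one of them.
\end{proof}

Lang and Schlichenmaier~\cite{LS} and Buyalo and Lebedeva~\cite{BL} patch
colorings of balls with such a lemma, starting from a cover by balls with
boundedly many colors. We have no such cover to start from. Its role is played by
the coloring already constructed at a larger scale.

\begin{Prop}\label{improve}
Let $X$ be any metric space, let $q\ge0$ be an integer, and let $\beta\ge1$ and
$K\ge(7\beta)^{q+1}$. Suppose that $\dim(\Omega;r,\beta r)\le q$ for all $r>r_0$
and all $\Omega\subset X$ of diameter at most $K^2r$. Then $\dim(X;r,Kr)\le q$
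for all $r>r_0$.
\end{Prop}

\begin{proof}
Let $F\subset X$ and $r>r_0$. We claim that
\begin{equation}\label{descend}
\dim(F;Kr,K^2r)\le q\quad\Longrightarrow\quad\dim(F;r,Kr)\le q.
\end{equation}
Let $U_0,\dots,U_q$ be the color classes of a coloring as on the left, and put
$M_i=(7\beta)^ir$. For $i\le q$ we have $r\le3M_i\le Kr$. Each $Kr$-component of
$U_i$ has diameter at most $K^2r$, so the hypothesis applies to it at the scale
$3M_i$. A $3M_i$-chain in $U_i$ stays in one such component. Hence
$$\dim(U_i;3M_i,3\beta M_i)\le q.$$
Since $3\beta M_i+4M_i\le M_{i+1}$, Lemma~\ref{union} gives, by induction
starting from the empty set,
$$\dim(U_0\cup\dots\cup U_{i-1};r,M_i)\le q\qquad(0\le i\le q+1).$$
As $M_{q+1}\le Kr$, this proves~\eqref{descend}.

If $F$ is finite, then $\dim(F;K^kr,K^{k+1}r)\le q$ as soon as
$K^{k+1}r\ge\diam F$. Applying~\eqref{descend} $k$ times, we get
$\dim(F;r,Kr)\le q$. Consider the colorings of $X$ whose restriction to $F$ has
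$r$-components of diameter at most $Kr$. They form a nonempty closed subset of
the compact space $\{0,\dots,q\}^X$, and this subset shrinks as $F$ grows. So
one coloring works for all finite $F$. Since chains are finite, it works for $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $q$ and $\Lambda$ from Proposition~\ref{local}. Choose $K\ge2$ so large that
$(14\Lambda\log_2K)^{q+1}\le K$. By Proposition~\ref{local} with $K^2$ in place
of $K$, the hypothesis of Proposition~\ref{improve} holds with
$\beta=2\Lambda\log_2K$. The theorem follows with $C'=K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{groups}]
Let $T$ be the Bass--Serre tree, and let $X$ be a Cayley graph of $G$ for a
finite generating set. Since $G$ acts freely on $X$ and $T/G$ is finite, there is
an equivariant continuous surjection $\pi\colon X\to T$ that maps vertices to
vertices and runs through a finite edge path on each edge at constant speed. Let
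$Y_v$ be the preimage of the ball of radius $1/2$ about $v$, and let $A_\eps$ be
the preimage of the midpoint of $\eps$. This makes $X$ a tree of spaces. There
are finitely many orbits of vertex spaces and of edge spaces, and the stabilizers
of $v$ and $\eps$ act cocompactly on $Y_v$ and $A_\eps$.

The edge groups are undistorted, so each $A_\eps$ is quasi-isometric to a
finitely generated nilpotent group of Hirsch length at most $h$. Such a group is
doubling, because its growth function is comparable to a power of the
radius~\cite{Bas}. Its asymptotic Assouad--Nagata dimension equals its Hirsch
length~\cite{HP}. So conditions (ii) and (iii) hold with $e=h$ and suitable
constants.

The vertex groups are undistorted too. Indeed, each excursion of a geodesic
outside $Y_v$ begins and ends in the same edge space. It can be replaced by a
chain in that edge space with bounded steps and comparable length. So any two
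points of $Y_v$ are joined by such a chain in $Y_v$, and the \v{S}varc--Milnor
lemma shows that $Y_v$ is quasi-isometric to $G_v$. This gives the lower bound.
If $n=\max_v\AN G_v$ is finite, it also gives condition (i), and the upper bound
follows from Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bas} H.~Bass, \emph{The degree of polynomial growth of finitely
generated nilpotent groups}, Proc. London Math. Soc. (3) \textbf{25} (1972),
603--614.

\bibitem{BD} G.~Bell and A.~Dranishnikov, \emph{On asymptotic dimension of
groups acting on trees}, Geom. Dedicata \textbf{103} (2004), 89--101.

\bibitem{BBE} M.~Bonamy, N.~Bousquet, L.~Esperet, C.~Groenland, C.-H.~Liu,
F.~Pirot and A.~Scott, \emph{Asymptotic dimension of minor-closed families and
Assouad--Nagata dimension of surfaces}, J. Eur. Math. Soc. (2024);
arXiv:2012.02435.

\bibitem{BH} N.~Brodskiy and J.~Higes, \emph{Assouad--Nagata dimension of
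tree-graded spaces}, arXiv:0910.2378.

\bibitem{BL} S.~Buyalo and N.~Lebedeva, \emph{Dimension of locally and
asymptotically self-similar spaces}, arXiv:math/0509433.

\bibitem{Dis} M.~Distel, \emph{Proper minor-closed classes of graphs have
Assouad--Nagata dimension 2}, arXiv:2308.10377.

\bibitem{Dra} A.~Dranishnikov, \emph{On asymptotic dimension of amalgamated
products and right-angled Coxeter groups}, Algebr. Geom. Topol. \textbf{8}
(2008), 1281--1293.

\bibitem{DH} J.~Dydak and J.~Higes, \emph{Asymptotic cones and Assouad--Nagata
dimension}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2225--2233.

\bibitem{Gal} \'S.~R.~Gal, \emph{Asymptotic dimension and uniform embeddings},
Groups Geom. Dyn. \textbf{2} (2008), 63--84.

\bibitem{HP} J.~Higes and I.~Peng, \emph{Assouad--Nagata dimension of connected
Lie groups}, Math. Z. \textbf{273} (2013), 283--302.

\bibitem{Hum} D.~Hume, \emph{Embedding mapping class groups into a finite
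product of trees}, Groups Geom. Dyn. \textbf{11} (2017), 613--647.

\bibitem{LS} U.~Lang and T.~Schlichenmaier, \emph{Nagata dimension,
quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not.
(2005), no.~58, 3625--3655.

\bibitem{Liu} C.-H.~Liu, \emph{Assouad--Nagata dimension of minor-closed
metrics}, arXiv:2308.12273.

\bibitem{Sim} I.~Simon, \emph{Factorization forests of finite height}, Theoret.
Comput. Sci. \textbf{72} (1990), 65--94.

\bibitem{Smi} A.~Smirnov, \emph{Linearly-controlled asymptotic dimension of the
fundamental group of a graph-manifold}, arXiv:0909.1098.

\end{thebibliography}

\end{document}
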